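\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont,natbib,geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\p{\mathbb{P}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\dd{\,\mathrm{d}}
\def\id{\mathds{1}}

\title{Choquet rank-dependent utility from nested bets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Van Oosten and Wang's axiomatization of Choquet rank-dependent utility. The proof invokes no representation theorem. It rests on one observation: a symmetric mean is always bisymmetric on inputs taking only two values, and comonotonic independence, applied to nested bets, extends this identity to all inputs. Bisection then gives the utility function, and a Riemann sum gives the Choquet integral. The argument also shows that the risk symmetry axiom is redundant, and that independence for any continuous, symmetric, strict mean yields the representation.
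\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Expected utility, in the forms given by \cite{vNM47} and \cite{S54}, has been relaxed in two directions that concern us here. Under risk, the rank-dependent utility of \cite{Q82} lets the decision maker distort known probabilities. Under ambiguity, the Choquet expected utility of \cite{S89} lets her hold non-additive beliefs. The Choquet rank-dependent utility (CRDU) model, which goes back to \cite{TF95}, does both.

\citet[Theorem 1]{VW25} characterized this model when an exogenous source of pure risk is available. They use four regularity axioms, risk symmetry, and comonotonic independence for the subjective mixtures of \cite{GMMS03}. Their sufficiency proof checks seven axioms of \cite{GMMS01}, obtains a utility function and a Choquet representation on simple acts from Proposition 9 of that paper, and then extends the representation to bounded acts. Most of the work thus lies in the quoted result, which builds on the theory of biseparable preferences \citep{GM01}. In that approach, risk symmetry first produces a rank-dependent representation of binary acts. The subjective mixture is next identified as a utility midpoint, and independence is used last.

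We know of no other proof of the theorem. Related representations have been derived from different axioms, by \cite{KW03} through tradeoff consistency and by \cite{VW25b} for a larger class of models.

Our proof uses independence first. Four arbitrary outcomes can be replaced by equivalent bets on nested unambiguous events, all with the same two prizes. When these bets are mixed in pairs and the results are mixed again, the act obtained does not depend on the pairing. By independence, the same holds for the four outcomes. This is the bisymmetry equation for the mixture itself, with no ordering restriction on its arguments, and one induction turns it into a utility function. We therefore need no preliminary representation of binary acts, no mixture-space theorem, and no separate treatment of simple acts. Risk symmetry is never used, so it follows from the other five axioms.

To our knowledge, this derivation of bisymmetry (Proposition \ref{prop:bisym}) and the resulting strengthening of the theorem are new. The remaining ideas are known. Matching outcomes with two-prize bets is the standard gamble of \cite{vNM47}, and \cite{D21} transfers additivity through comonotonic representatives in a different problem. The bisection construction is due to \cite{A48}, and the integral representation is a version of the theorem of \cite{S86}. The preliminary constructions, the separation of the distortion from the capacity, and the necessity calculations follow \cite{VW25}. We prove all of these steps, assuming only elementary analysis and measure theory.

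Section \ref{sec:prelim} describes the setting, and Section \ref{sec:axioms} states the axioms and the theorem. Section \ref{sec:steps} presents the three steps that lead to the representation, and Section \ref{sec:con} concludes. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

Let $(\Omega,\F)$ be a measurable space. The set $\X$ of \emph{acts} consists of the bounded measurable functions $\Omega\to\R$, with real numbers regarded as constant acts. We write $xAy=x\id_A+y\id_{A^c}$. Two acts $X,Y$ are \emph{comonotonic} if there are no states $\omega,\omega'$ with $X(\omega)>X(\omega')$ and $Y(\omega)<Y(\omega')$. The words ``increasing'' and ``decreasing'' have their weak meaning.

A \emph{capacity} is an increasing set function $w:\F\to[0,1]$ with $w(\varnothing)=0$ and $w(\Omega)=1$. It is \emph{continuous} if $w(A_n)\to w(A)$ whenever $A_n\uparrow A$ or $A_n\downarrow A$. The \emph{Choquet integral} of an act $\xi$ with values in $[\alpha,\beta]$ is
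\begin{equation}\label{eq:choquet}
\int\xi\dd w=\alpha+\int_\alpha^\beta w(\xi>t)\dd t.
\end{equation}
This number does not depend on the choice of $\alpha$ and $\beta$. It is increasing in $\xi$, and $\int(a\xi+b)\dd w=a\int\xi\dd w+b$ for $a>0$ and $b\in\R$.

In this paper, a \emph{mean} is a continuous operation $*:\R^2\to\R$ such that
$$x*y=y*x,\qquad x*x=x,\qquad\text{and}\qquad x<x*y<y~\text{ whenever }x<y.$$
Means are applied to acts state by state. By continuity, $X*Y\in\X$ for all $X,Y\in\X$.

\subsection{The unambiguous source and the CRDU model}

The unambiguous events form a sub-$\sigma$-algebra $\G\subseteq\F$ carrying an atomless probability measure $\p$. Let $\X(\G)$ be the set of $\G$-measurable acts. We fix a uniformly distributed $U\in\X(\G)$ with values in $(0,1)$; its binary digits can be obtained by repeatedly halving events. The events
$$R_p=\{U\le p\},\qquad p\in[0,1],$$
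increase from $R_0=\varnothing$ to $R_1=\Omega$, and $\p(R_p)=p$.

A \emph{preference relation} $\succsim$ is a complete and transitive relation on $\X$, with strict part $\succ$ and indifference $\simeq$. It is a \emph{CRDU preference relation} if
\begin{equation}\label{eq:rep}
X\succsim Y\iff\int u(X)\dd(g\circ\nu)\ge\int u(Y)\dd(g\circ\nu),\qquad X,Y\in\X,
\end{equation}
where $u:\R\to\R$ and $g:[0,1]\to[0,1]$ are continuous and strictly increasing, $g(0)=0$, $g(1)=1$, and $\nu$ is a continuous capacity with $\nu|_\G=\p$.

\section{Axioms and representation}\label{sec:axioms}

We call $\succsim$ \emph{regular} if it satisfies the first four axioms of \cite{VW25}.\footnote{They write the hypothesis of (SRM) as $X>^{\mathrm{as}}_{\p}Y$. We spell it out as the strict part of the almost sure order, which is how their proofs use it.}
\begin{itemize}
\item[(RC)] Risk conformity: Acts in $\X(\G)$ with the same distribution under $\p$ are indifferent.
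\item[(M)] Monotonicity: If $X\ge Y$ in every state, then $X\succsim Y$.
\item[(SRM)] Strict risk monotonicity: If $X,Y\in\X(\G)$, $\p(X\ge Y)=1$, and $\p(X>Y)>0$, then $X\succ Y$.
\item[(C)] Continuity: Let $X_n\to X$ pointwise, with $(X_n)$ uniformly bounded. If $X_n\succsim Y$ for all $n$, then $X\succsim Y$; if $Y\succsim X_n$ for all $n$, then $Y\succsim X$.
\end{itemize}
Under regularity, every act can be exchanged for an outcome, and every outcome for a bet.

\begin{proposition}\label{prop:ce}
Let $\succsim$ be regular.
\begin{itemize}
\item[(a)] Each act $X$ is indifferent to exactly one constant $c_X$, and $X\succsim Y\iff c_X\ge c_Y$.
\item[(b)] If $X_n\to X$ pointwise and $(X_n)$ is uniformly bounded, then $c_{X_n}\to c_X$.
\item[(c)] For $a<b$, the map $p\mapsto c_{bR_pa}$ is a continuous, strictly increasing bijection from $[0,1]$ to $[a,b]$.
\end{itemize}
\end{proposition}

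The other two axioms involve fair bets. For regular $\succsim$, put $m(x,y)=c_{xRy}$, where $R\in\G$ has probability $1/2$. By (RC), the choice of $R$ is immaterial.
\begin{itemize}
\item[(RS)] Risk symmetry: If $x\ge y$ and $z,z'\in[y,x]$, then
$$m\big(m(x,z),m(z',y)\big)=m\big(m(x,z'),m(z,y)\big).$$
\end{itemize}

\begin{proposition}\label{prop:mix}
Let $\succsim$ be regular. For all $x,y\in\R$, the equation
\begin{equation}\label{eq:mix}
m\big(m(x,z),m(z,y)\big)=m(x,y)
\end{equation}
has exactly one real solution $z$, denoted by $x\oplus y$. The operation $\oplus$ is a mean.
\end{proposition}

Equation \eqref{eq:mix} says that $c_{xRz}Rc_{zRy}\simeq xRy$. Hence $x\oplus y$ is the subjective mixture of \cite{GMMS03}, written $(1/2)x\oplus(1/2)y$ by \cite{VW25}. We state independence for a general mean $*$, and their last axiom is a special case.
\begin{itemize}
\item[($*$CI)] Comonotonic independence for $*$: If $X,Y,Z\in\X$ are pairwise comonotonic and $X\simeq Y$, then $X*Z\simeq Y*Z$.
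\item[(SCI)] Subjective comonotonic independence: ($*$CI) holds for the mean $\oplus$.
\end{itemize}

\begin{theorem}\label{th:main}
For a preference relation $\succsim$, the following are equivalent.
\begin{itemize}
\item[(i)] $\succsim$ satisfies (RC), (M), (SRM), (C), (RS), and (SCI).
\item[(ii)] $\succsim$ satisfies (RC), (M), (SRM), (C), and (SCI).
\item[(iii)] $\succsim$ satisfies (RC), (M), (SRM), (C), and ($*$CI) for some mean $*$.
\item[(iv)] $\succsim$ is a CRDU preference relation.
\end{itemize}
\end{theorem}

The equivalence of (i) and (iv) is Theorem 1 of \cite{VW25}. Statement (ii) removes one of their axioms. Statement (iii) shows that equation \eqref{eq:mix} matters for sufficiency only because it defines a mean.

\section{Constructing the representation}\label{sec:steps}

\subsection{Bisymmetry from nested bets}

A mean $*$ is \emph{bisymmetric} if
\begin{equation}\label{eq:bisym}
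(x_1*x_2)*(x_3*x_4)=(x_1*x_3)*(x_2*x_4),\qquad x_1,x_2,x_3,x_4\in\R.
\end{equation}
Every mean satisfies this identity when the $x_i$ take at most two values. It therefore holds, state by state, for four bets with common prizes. If the bets are on nested events, independence passes the identity on to their certainty equivalents, which can be any four outcomes.

\begin{proposition}\label{prop:bisym}
Let $\succsim$ be regular and satisfy ($*$CI) for a mean $*$. Then
\begin{equation}\label{eq:hom}
c_{X*Y}=c_X*c_Y\qquad\text{for all comonotonic }X,Y\in\X,
\end{equation}
and $*$ is bisymmetric.
\end{proposition}

\subsection{The utility function}

The second step does not involve preferences. It is the symmetric case of the theorem of \cite{A48}, stated for strict means; see \cite{KO26} for its history and recent extensions. We prove it by Acz\'el's dyadic construction.

\begin{proposition}\label{prop:utility}
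For every bisymmetric mean $*$, there is a continuous, strictly increasing $u:\R\to\R$ with $u(0)=0$, $u(1)=1$, and
\begin{equation}\label{eq:mid}
u(x*y)=\frac{u(x)+u(y)}{2},\qquad x,y\in\R.
\end{equation}
\end{proposition}

\subsection{The Choquet integral}

In units of $u$, identity \eqref{eq:hom} says that the certainty equivalent preserves averages of comonotonic pairs. An act with values in $[0,1]$ is the average of $2^n$ rescaled horizontal layers, each lying between two indicators. This gives the following form of the representation of \cite{S86}.

\begin{proposition}\label{prop:choquet}
Let $\succsim$ be regular and satisfy ($*$CI) for a mean $*$, and let $u$ be as in Proposition \ref{prop:utility}. Then $w(A)=u(c_{\id_A})$ defines a continuous capacity, and
$$u(c_X)=\int u(X)\dd w,\qquad X\in\X.$$
\end{proposition}

Representation \eqref{eq:rep} now follows with $g(p)=w(R_p)$ and $\nu=g^{-1}\circ w$. When $*$ is the arithmetic mean, \eqref{eq:mid} forces $u(x)=x$. The same argument therefore gives the sufficiency part of the dual utility characterization in \citet[Theorem 7]{VW25}.

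\section{Conclusion}\label{sec:con}

For regular preferences, subjective comonotonic independence alone characterizes the CRDU model. The proof is short because it uses the unambiguous source to construct the utility function, and not only to separate the distortion from the capacity. For the same reason, it does not replace the results of \cite{GMMS01} in settings that lack such a source.

\appendix
\bigskip
\begin{center}\Large Appendices: Proofs\end{center}

\section{Proofs of the propositions in Section \ref{sec:axioms}}

\begin{proof}[Proof of Proposition \ref{prop:ce}]
(a) The sets $\{t\in\R:t\succsim X\}$ and $\{t\in\R:X\succsim t\}$ are nonempty by (M) and closed by (C). They cover the connected set $\R$, so they intersect. By (SRM), a larger constant is strictly preferred to a smaller one, which gives the remaining claims.

(b) If $c_{X_n}\ge t$ along a subsequence, then $c_X\ge t$ by (C). Hence $\limsup c_{X_n}\le c_X$. Symmetrically, $\liminf c_{X_n}\ge c_X$.

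(c) The map sends $0$ to $a$ and $1$ to $b$, and it is strictly increasing by (SRM). By (b), its right and left limits at $p$ are the certainty equivalents of $b\{U\le p\}a$ and $b\{U<p\}a$. Both equal $c_{bR_pa}$ by (RC). The map is thus continuous, and hence onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
The function $m$ is continuous by Proposition \ref{prop:ce}(b), symmetric by (RC), and strictly increasing in each argument by (SRM). Also, $m(x,x)=x$. Consequently,
$$F(x,y,z)=m\big(m(x,z),m(z,y)\big)-m(x,y)$$
is continuous, symmetric in $(x,y)$, and strictly increasing in $z$, with $F(x,x,x)=0$. If $x<y$, then $x<m(x,y)<y$, and so
$$F(x,y,x)=m\big(x,m(x,y)\big)-m(x,y)<0<m\big(m(x,y),y\big)-m(x,y)=F(x,y,y).$$
Thus $F(x,y,\cdot)$ always has a unique zero $x\oplus y=y\oplus x$. It equals $x$ if $x=y$ and lies strictly between $x$ and $y$ otherwise. For each $z$, the sets $\{(x,y):x\oplus y<z\}$ and $\{(x,y):x\oplus y>z\}$ are given by $F(x,y,z)>0$ and $F(x,y,z)<0$, respectively. They are open, so $\oplus$ is continuous.
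\end{proof}

\section{Proofs of the propositions in Section \ref{sec:steps}}

\begin{proof}[Proof of Proposition \ref{prop:bisym}]
A constant is comonotonic with every act. For comonotonic $X,Y$, two applications of ($*$CI) and the symmetry of $*$ give $X*Y\simeq c_X*Y\simeq c_X*c_Y$. This is \eqref{eq:hom}.\footnote{For the arithmetic mean, this substitution appears in the proof of Theorem 7 of \cite{VW25}.}

Given $x_1,\dots,x_4$, choose $a<b$ with all $x_i\in[a,b]$. By Proposition \ref{prop:ce}(c), there are bets $X_i=bR_{p_i}a$ with $c_{X_i}=x_i$. If $p_i\le p_j$, then $X_i*X_j$ equals $b$ on $\{U\le p_i\}$, equals $a*b$ on $\{p_i<U\le p_j\}$, and equals $a$ elsewhere. So all the acts $X_i$ and $X_i*X_j$ are decreasing functions of $U$, and any two of them are comonotonic. By \eqref{eq:hom}, the two sides of \eqref{eq:bisym} are the certainty equivalents of
$$(X_1*X_2)*(X_3*X_4)\qquad\text{and}\qquad(X_1*X_3)*(X_2*X_4).$$
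These are the same act. Indeed, in a state where exactly $0,1,2,3$, or $4$ of the bets pay $b$, both take the value
$$a,\qquad a*(a*b),\qquad a*b,\qquad b*(a*b),\qquad\text{or}\qquad b,$$
respectively. The middle case uses $(a*a)*(b*b)=a*b=(a*b)*(a*b)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:utility}]
Fix an integer $L\ge1$. Let $D_n=\{k2^{-n}:k=0,\dots,2^n\}$ and $D=\bigcup_{n\ge0}D_n$. Define $f:D\to[-L,L]$ by $f(0)=-L$, $f(1)=L$, and, recursively for neighboring points $s,t$ of $D_n$,
\begin{equation}\label{eq:dyadic}
f\Big(\frac{s+t}{2}\Big)=f(s)*f(t).
\end{equation}
Each new value lies strictly between its two neighbors, so $f$ is strictly increasing.

We show by induction that \eqref{eq:dyadic} holds for all $s,t\in D_n$. This is clear for $n=0$. Given $s,t\in D_{n+1}$, choose $\delta,\epsilon\in\{0,2^{-n-1}\}$ with $s\pm\delta\in D_n$ and $t\pm\epsilon\in D_n$. The induction hypothesis and bisymmetry give
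\begin{align*}
f(s)*f(t)&=\big(f(s-\delta)*f(s+\delta)\big)*\big(f(t+\epsilon)*f(t-\epsilon)\big)\\
&=\big(f(s-\delta)*f(t+\epsilon)\big)*\big(f(s+\delta)*f(t-\epsilon)\big)\\
&=f\Big(\frac{s+t}{2}-\frac{\delta-\epsilon}{2}\Big)*f\Big(\frac{s+t}{2}+\frac{\delta-\epsilon}{2}\Big).
\end{align*}
The last two arguments lie in $D_{n+1}$ and differ by at most $2^{-n-1}$. They are therefore equal or neighbors, and the last line is $f((s+t)/2)$ by the definition of $f$.

By \eqref{eq:dyadic} and continuity, the closure $K$ of $f(D)$ is stable under $*$, and it contains $\pm L$. A component $(x,y)$ of $[-L,L]\setminus K$ would contain the point $x*y\in K$, so $K=[-L,L]$. The function $v(x)=\sup\{s\in D:f(s)\le x\}$ extends $f^{-1}$ to $[-L,L]$. It is strictly increasing because $f(D)$ is dense, and it has no jumps because its range contains $D$. It satisfies \eqref{eq:mid} on $f(D)$, and hence on $[-L,L]$ by continuity. So does $u_L=(v-v(0))/(v(1)-v(0))$.

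Finally, $u_{L+1}\circ u_L^{-1}$ is continuous and preserves midpoints on an interval, so it is affine. As it fixes $0$ and $1$, it is the identity. Thus $u_{L+1}$ extends $u_L$, and the common extension of all the $u_L$ is the required $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:choquet}]
By (M), Proposition \ref{prop:ce}(b), and the properties of $u$, the set function $w$ is a continuous capacity. The set $\{u(X):X\in\X\}$ consists of the acts with values in a compact subinterval of $u(\R)$. It is convex and contains all acts with values in $[0,1]$. On this set, define $I(u(X))=u(c_X)$. Then $I$ is increasing, fixes constants, and satisfies $I(\id_A)=w(A)$. By \eqref{eq:hom} and \eqref{eq:mid},
\begin{equation}\label{eq:jensen}
I\Big(\frac{\xi+\eta}{2}\Big)=\frac{I(\xi)+I(\eta)}{2}\qquad\text{for comonotonic }\xi,\eta.
\end{equation}

We must show that $I(\xi)-\int\xi\dd w=0$. Averaging $\xi$ with the constant $1/2$ halves this difference, and finitely many such steps bring the values of $\xi$ into $[0,1]$. We may thus assume $0\le\xi\le1$. For $N=2^n$ and $k=1,\dots,N$, put $\xi_k=\min\{(N\xi-k+1)_+,1\}$. Then
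$$\xi=\frac1N\sum_{k=1}^N\xi_k\qquad\text{and}\qquad\id_{\{\xi>k/N\}}\le\xi_k\le\id_{\{\xi>(k-1)/N\}}.$$
The $\xi_k$ and their averages are increasing functions of $\xi$, so $n$ rounds of \eqref{eq:jensen} give $I(\xi)=\frac1N\sum_kI(\xi_k)$. Therefore,
$$\frac1N\sum_{k=1}^Nw\Big(\xi>\frac kN\Big)\le I(\xi)\le\frac1N\sum_{k=1}^Nw\Big(\xi>\frac{k-1}N\Big).$$
Both bounds are Riemann sums of the decreasing function $t\mapsto w(\xi>t)$ on $[0,1]$, and they converge to $\int\xi\dd w$ as $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:mix}.

\begin{proof}[Proof of (iii)$\Rightarrow$(iv)]
Propositions \ref{prop:bisym}--\ref{prop:choquet} provide $u$ and $w$, and $X\mapsto u(c_X)=\int u(X)\dd w$ represents $\succsim$ by Proposition \ref{prop:ce}(a). By Proposition \ref{prop:ce}(c) with $a=0$ and $b=1$, the function $g(p)=w(R_p)$ is a continuous, strictly increasing bijection of $[0,1]$. Hence $\nu=g^{-1}\circ w$ is a continuous capacity, and \eqref{eq:rep} holds. For $A\in\G$, (RC) gives $w(A)=w(R_{\p(A)})=g(\p(A))$, so $\nu(A)=\p(A)$.
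\end{proof}

\begin{proof}[Proof of (iv)$\Rightarrow$(i)]
Assume \eqref{eq:rep}. Put $w=g\circ\nu$, which is a continuous capacity, and $W(X)=\int u(X)\dd w$.

\emph{Regularity.} For $X\in\X(\G)$, we have $w(u(X)>t)=g(\p(u(X)>t))$. Axioms (RC) and (M) can now be read off \eqref{eq:choquet}. For $X,Y$ as in (SRM), the function $t\mapsto\p(u(X)>t)-\p(u(Y)>t)$ is nonnegative and has integral $\mathbb{E}^{\p}[u(X)-u(Y)]>0$. It is thus positive on a set of positive Lebesgue measure. Since $g$ is strictly increasing, $W(X)>W(Y)$.

For (C), let $X_n\to X$ pointwise with $(X_n)$ uniformly bounded, and write $\xi_n=u(X_n)$ and $\xi=u(X)$. We have $\{\xi>t\}\subseteq\liminf_n\{\xi_n>t\}$ and $\limsup_n\{\xi_n>t\}\subseteq\{\xi\ge t\}$. As $w$ is increasing and continuous,
$$w(\xi>t)\le\liminf_nw(\xi_n>t)\le\limsup_nw(\xi_n>t)\le w(\xi\ge t).$$
The outer terms agree wherever the decreasing function $t\mapsto w(\xi>t)$ is continuous, hence almost everywhere. Bounded convergence in \eqref{eq:choquet} gives $W(X_n)\to W(X)$, and (C) follows.

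\emph{Axiom (RS).} Let $q=g(1/2)\in(0,1)$ and $x\ge y$. Then $u(m(x,y))=qu(x)+(1-q)u(y)$. For $z,z'\in[y,x]$, we have $m(x,z)\ge m(z',y)$, and so
\begin{equation}\label{eq:rs}
u\Big(m\big(m(x,z),m(z',y)\big)\Big)=q^2u(x)+q(1-q)\big(u(z)+u(z')\big)+(1-q)^2u(y).
\end{equation}
The right-hand side is symmetric in $z$ and $z'$, which proves (RS).

\emph{Axiom (SCI).} Taking $z=z'=x\oplus y$ in \eqref{eq:rs} and using \eqref{eq:mix}, we get $u(x\oplus y)=(u(x)+u(y))/2$. It remains to check the classical identity \citep{S86}
\begin{equation}\label{eq:add}
\int(\xi+\eta)\dd w=\int\xi\dd w+\int\eta\dd w\qquad\text{for comonotonic }\xi,\eta\in\X.
\end{equation}
Indeed, it yields $W(X\oplus Z)=(W(X)+W(Z))/2$ for comonotonic $X,Z$, and hence (SCI).

If $\xi$ takes nonnegative integer values, then $\int\xi\dd w=\sum_{k\ge1}w(\xi\ge k)$. For two comonotonic acts of this kind, the nonempty sets $\{\xi\ge k\}$ and $\{\eta\ge k\}$, $k\ge1$, form a chain. List them, with repetitions, as $A_1\supseteq\dots\supseteq A_r$. Then $\xi+\eta=\sum_j\id_{A_j}$ and $\{\xi+\eta\ge j\}=A_j$, so both sides of \eqref{eq:add} equal $\sum_jw(A_j)$. In general, add constants so that $\xi,\eta\ge0$, apply this case to $\lfloor n\xi\rfloor$ and $\lfloor n\eta\rfloor$, and divide by $n$. The rounding changes each side of \eqref{eq:add} by at most $2/n$, and letting $n\to\infty$ finishes the proof.
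\end{proof}

\begin{thebibliography}{99}

\bibitem[Acz\'el(1948)]{A48} Acz\'el, J. (1948). On mean values. \emph{Bulletin of the American Mathematical Society}, 54, 392--400.

\bibitem[Delbaen(2021)]{D21} Delbaen, F. (2021). Commonotonicity and time-consistency for Lebesgue-continuous monetary utility functions. \emph{Finance and Stochastics}, 25, 597--614. arXiv:1904.04522.

\bibitem[Ghirardato et~al.(2001)]{GMMS01} Ghirardato, P., Maccheroni, F., Marinacci, M. and Siniscalchi, M. (2001). A subjective spin on roulette wheels. Working paper, California Institute of Technology.

\bibitem[Ghirardato et~al.(2003)]{GMMS03} Ghirardato, P., Maccheroni, F., Marinacci, M. and Siniscalchi, M. (2003). A subjective spin on roulette wheels. \emph{Econometrica}, 71, 1897--1908.

\bibitem[Ghirardato and Marinacci(2001)]{GM01} Ghirardato, P. and Marinacci, M. (2001). Risk, ambiguity, and the separation of utility and beliefs. \emph{Mathematics of Operations Research}, 26, 864--890.

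\bibitem[Kiss and Okamura(2026)]{KO26} Kiss, G. and Okamura, K. (2026). On regularity-free characterization of bisymmetric means. arXiv:2611.23300.

\bibitem[K\"obberling and Wakker(2003)]{KW03} K\"obberling, V. and Wakker, P. P. (2003). Preference foundations for nonexpected utility: A generalized and simplified technique. \emph{Mathematics of Operations Research}, 28, 395--423.

\bibitem[Quiggin(1982)]{Q82} Quiggin, J. (1982). A theory of anticipated utility. \emph{Journal of Economic Behavior and Organization}, 3, 323--343.

\bibitem[Savage(1954)]{S54} Savage, L. J. (1954). \emph{The Foundations of Statistics}. Wiley.

\bibitem[Schmeidler(1986)]{S86} Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society}, 97, 255--261.

\bibitem[Schmeidler(1989)]{S89} Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica}, 57, 571--587.

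\bibitem[Tversky and Fox(1995)]{TF95} Tversky, A. and Fox, C. R. (1995). Weighing risk and uncertainty. \emph{Psychological Review}, 102, 269--283.

\bibitem[Van Oosten and Wang(2025a)]{VW25} Van Oosten, Z. and Wang, R. (2025a). Choquet rank-dependent utility with an exogenous unambiguous source. arXiv:2509.10788.

\bibitem[Van Oosten and Wang(2025b)]{VW25b} Van Oosten, Z. and Wang, R. (2025b). Aggregate then evaluate. arXiv:2512.03396.

\bibitem[von Neumann and Morgenstern(1947)]{vNM47} von Neumann, J. and Morgenstern, O. (1947). \emph{Theory of Games and Economic Behavior}. Second edition, Princeton University Press.

\end{thebibliography}

\end{document}
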